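\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Sobolev inequalities for intrinsic graphs in $\HH_1$]{Sobolev inequalities for intrinsic graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the first Heisenberg group the intrinsic gradient of a function controls the cone condition for its graph in $L_p$ if and only if $p>2$. This yields Morrey and Calder\'on theorems for intrinsic graphs, with critical exponent $2$ although the graphs have dimension $3$. The main tool is a two-sided trace theorem for all $1<p<\infty$; for the intrinsic Dirichlet energy, the trace space is $W^{1/3,3}$. We also prove a sharp interior estimate for $p\ge 2$, and deduce that the strong geometric lemma with exponent $4$ holds for the $L_\infty$ $\beta$--numbers.
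\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^m$ with bounded gradient is Lipschitz, so its graph has tangent planes almost everywhere. Much of this survives when the gradient is only in $L_p$. If $p>m$, the function is H\"older continuous by Morrey's theorem and differentiable almost everywhere by Calder\'on's theorem \cite{Cal}. For every $p>1$, Gagliardo's theorem \cite{Gag} describes its restrictions to hyperplanes exactly. Finally, Dorronsoro's theorem \cite{Dor} measures how quickly the graph flattens out at small scales. Its Lipschitz case, the \emph{strong geometric lemma} with exponent $2$, underlies the theory of uniform rectifiability \cite{DS}.

In the Heisenberg groups $\HH_n$, the role of graphs is played by the \emph{intrinsic graphs} of Franchi, Serapioni, and Serra Cassano \cite{FSS}. When $n=1$, the intrinsic graph $\Gamma_\psi$ is determined by a function $\psi$ on a vertical plane $V_0$ with coordinates $v=(x,z)$. Its slope is the \emph{intrinsic gradient}
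$$\partial_\psi\psi=\frac{\partial \psi}{\partial x}-\psi\frac{\partial\psi}{\partial z},$$
which is the operator in Burgers' equation. For $v=(x,z)$ and $v'=(x',z')$, let
$$\zeta(v,v')=z'-z+\psi(v)(x'-x),$$
and let $G_\psi(v)\in[0,\infty]$ be the infimum of the $\lambda>0$ such that
\begin{equation}\label{eq:cone}
|\psi(v')-\psi(v)|\le \lambda|x'-x|+\sqrt{\lambda|\zeta(v,v')|}\qquad\text{for all }v'\in V_0.
\end{equation}
Thus $G_\psi(v)$ measures the aperture of the largest cone that the graph avoids at the point over $v$. The graph is \emph{intrinsic Lipschitz} when $G_\psi$ is bounded. A basic result says that, locally and for continuous $\psi$, this happens exactly when $\partial_\psi\psi$ is bounded; see \cite{BCSC,CMPS}, and \cite{CMP} for finer H\"older estimates.

The flatness of a graph $\Gamma\subset\HH_1$ is measured by the numbers
$$\beta_{q,\Gamma}(a,r)=\inf_{L}\bigg(r^{-3}\int_{\Gamma\cap B(a,r)}\frac{d(b,L)^q}{r^q}\ud\cH^3(b)\bigg)^{1/q},$$
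where $L$ ranges over vertical planes. For $q=\infty$ one takes a supremum, as in \cite{CFO}. Chousionis, Li, and Young showed that the strong geometric lemma holds with exponent $2$ in $\HH_n$ for $n\ge2$ \cite{CLY1}, and that it fails in $\HH_1$ for exponents less than $4$ \cite{CLY2}. Using the foliated corona decompositions of Naor and Young \cite{NY2}, they then proved the endpoint.

\begin{thm}[\cite{CLY3}]\label{thm:cly}
Let $\Gamma\subset\HH_1$ be an intrinsic Lipschitz graph and let $1\le q\le 4$. For all $a_0\in\Gamma$ and $R>0$,
\begin{equation}\label{eq:sgl}
\int_{\Gamma\cap B(a_0,R)}\int_0^R\beta_{q,\Gamma}(a,r)^4\,\frac{\mathrm{d}r}{r}\ud\cH^3(a)\lesssim R^3,
\end{equation}
with a constant that depends only on the intrinsic Lipschitz constant.
\end{thm}

These results take the cone condition as a hypothesis. The variational theory of surfaces, on the other hand, provides only integral bounds on $\partial_\psi\psi$, and this has led to the study of intrinsic Sobolev graphs \cite{MSCV} and of the intrinsic Dirichlet energy \cite{Young}. When $n\ge 2$, the horizontal vector fields tangent to a graph generate its tangent space, and there is a Poincar\'e inequality \cite{CMPS2}. When $n=1$, there is a single vector field $\partial_\psi=\partial_x-\psi\partial_z$ on a two-dimensional plane, and a bound on $\partial_\psi f$ says nothing about how $f$ varies from one flow line to the next. Any Sobolev inequality must therefore come from the nonlinearity.

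In this paper we show that the nonlinearity is strong enough to give sharp versions of all four classical theorems. We state the inequalities for the class $\Lip_c$ of compactly supported functions that are Lipschitz in the Euclidean sense. No constant depends on the support or on the Euclidean Lipschitz constant, so the inequalities pass to limits. Our main theorem is the following.

\begin{thm}\label{thm:cones}
Let $2<p\le\infty$. For every $\psi\in\Lip_c(V_0)$,
\begin{equation}\label{eq:main}
\|\partial_\psi\psi\|_{p}\le\|G_\psi\|_{p}\lesssim_p\|\partial_\psi\psi\|_{p}.
\end{equation}
The second inequality fails for every $1\le p\le 2$.
\end{thm}

The critical exponent is therefore the topological dimension of the graph rather than its Hausdorff dimension. We deduce this from a trace theorem. For $f\from\R\to\R$, let
$$[f]_p^+=\int_0^\infty\!\!\int_\R\frac{(f(z+h)-f(z))_+^{2p-1}}{h^{p}}\ud z\ud h,\qquad [f]_p=[f]_p^++[-f]_p^+.$$
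Up to a constant, $[f]_p$ is the $(2p-1)$th power of the seminorm of the fractional Sobolev space $W^{\frac{p-1}{2p-1},2p-1}(\R)$. When $p=2$, this space is $W^{1/3,3}$. Let $V_0^+=\{x\ge0\}$.

\begin{thm}\label{thm:trace}
Let $1<p<\infty$ and $f\in\Lip_c(\R)$. Then
\begin{align}
\inf\Big\{\int_{V_0^+}|\partial_\psi\psi|^p : \psi\in\Lip_c(V_0^+),\ \psi(0,\cdot)=f\Big\}&\approx_p[f]_p^+,\label{eq:trace-half}\\
\inf\Big\{\int_{V_0}|\partial_\psi\psi|^p : \psi\in\Lip_c(V_0),\ \psi(0,\cdot)=f\Big\}&\approx_p[f]_p.\label{eq:trace-full}
\end{align}
\end{thm}

Note that the boundary condition in \eqref{eq:trace-half} is one-sided. In the language of Burgers' equation, the theorem gives the least force needed to prevent a profile from ever forming a shock.

Next we have an interior estimate. Let $\delta_h\psi(x,z)=\psi(x,z+h)-\psi(x,z)$.

\begin{thm}\label{thm:vertical}
Let $2\le p<\infty$. For every $\psi\in\Lip_c(V_0)$,
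\begin{equation}\label{eq:vertical}
\bigg(\int_0^\infty\Big(\frac{\|\delta_h\psi\|_{2p}}{\sqrt h}\Big)^{2p}\,\frac{\mathrm{d}h}{h}\bigg)^{\frac1{2p}}\lesssim_p\|\partial_\psi\psi\|_p^{1/2}.
\end{equation}
The $L_{2p}(\frac{\mathrm{d}h}{h})$ norm cannot be replaced by the $L_s(\frac{\mathrm{d}h}{h})$ norm for any $s<2p$.
\end{thm}

The exponent $4$ of \cite{NY2} and \cite{CLY3} is the case $p=2$, where we need only a bound on the Dirichlet energy. This case implies a stronger form of Theorem~\ref{thm:cly}. It was suggested in \cite{CLY3} that \eqref{eq:sgl} might extend to $q<6$. In fact there is no restriction on $q$.

\begin{thm}\label{thm:beta}
Inequality \eqref{eq:sgl} holds for all $1\le q\le\infty$.
\end{thm}

Let $\cW^p$ be the set of almost everywhere limits $\psi\from V_0\to\R$ of sequences $\psi_k\in\Lip_c(V_0)$ with $\sup_k\|\partial_{\psi_k}\psi_k\|_p<\infty$. The requirement of compact supports is harmless for local questions; see Section~\ref{sec:trunc}.

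\begin{cor}\label{cor:sobolev}
Let $2<p<\infty$ and $\psi\in\cW^p$. Then $\psi$ has a locally H\"older continuous representative, and for this representative $G_\psi\in L_p$. For almost every $v\in V_0$, the function $\psi$ is intrinsically differentiable at $v$, and the point $a\in\Gamma_\psi$ over $v$ satisfies $\int_0^1\beta_{\infty,\Gamma_\psi}(a,r)^4\frac{\mathrm{d}r}{r}<\infty$. If $p\le 2$, then $\cW^p$ contains functions that are not locally bounded.
\end{cor}

The proofs do not use corona decompositions. To bound traces, we compare $\psi$ with a copy of itself that slides vertically with positive acceleration. The comparison is Kruzhkov's $L_1$ contraction \cite{Kru}, and the acceleration absorbs the part of $\partial_\psi\psi$ that lies below a given threshold. Integrating over thresholds gives every $p>1$. To construct extensions, we combine the trace method of real interpolation with a change of variables that linearizes the intrinsic gradient. The maximal function arguments are adapted from those of Calder\'on and Haj\l asz \cite{Haj}. Theorem~\ref{thm:vertical} starts from an identity of K\'arm\'an--Howarth--Monin type. Such identities were used to prove Besov estimates for Burgers' equation by Golse and Perthame \cite{GP} and by Goldman, Josien, and Otto \cite{GJO}. Here we combine one with almost orthogonality in order to sum over all scales.

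Our results concern graphs in $\HH_1$, and they do not characterize rectifiability. We have not found the sharp form of Theorem~\ref{thm:vertical} for $1<p<2$. We also do not know the critical exponent for Theorem~\ref{thm:cones} in $\HH_n$ when $n\ge2$. Is it again the topological dimension $2n$?

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and records the symmetries of the intrinsic gradient. In Section~\ref{sec:initial}, we reduce Theorem~\ref{thm:cones} to a H\"older estimate. We prove Theorem~\ref{thm:trace} in Section~\ref{sec:trace} and deduce the H\"older estimate from it in Section~\ref{sec:morrey}. Section~\ref{sec:vertical} contains the proof of Theorem~\ref{thm:vertical}, and Section~\ref{sec:beta} contains the proofs of Theorem~\ref{thm:beta} and Corollary~\ref{cor:sobolev}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
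We identify $\HH_1$ with $\R^3$, with the product
$$(x,y,z)(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\frac{xy'-x'y}{2}\Big).$$
We use the left-invariant metric $d$ given by the Kor\'anyi norm $((x^2+y^2)^2+16z^2)^{1/4}$. A \emph{vertical plane} is a plane parallel to the $z$--axis. Let $Y^t=(0,t,0)$ and $V_0=\{y=0\}$, and write $(x,z)$ for $(x,0,z)$. Integrals and averages over subsets of $V_0$ are taken with respect to Lebesgue measure, which we denote by $|\cdot|$.

\subsection{Intrinsic graphs}
For $\psi\from V_0\to\R$, let $\Psi(v)=vY^{\psi(v)}$ and $\Gamma_\psi=\Psi(V_0)$. We write $w=\partial_\psi\psi$ throughout. Direct computation gives
\begin{align}
\Psi(v)^{-1}\Psi(v')&=(x'-x,0,\zeta(v,v'))\,Y^{\psi(v')-\psi(v)},\label{eq:difference}\\
\zeta(v,v'')&=\zeta(v,v')+\zeta(v',v'')+(\psi(v)-\psi(v'))(x''-x').\label{eq:cocycle}
\end{align}
By \eqref{eq:difference}, a bound on $G_\psi$ is equivalent to the usual cone condition. We say that $\psi$ is \emph{intrinsically differentiable} at $v$ if there is an $m\in\R$ such that
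$$\psi(v')-\psi(v)-m(x'-x)=o\big(|x'-x|+|\zeta(v,v')|^{1/2}\big)\qquad\text{as }v'\to v.$$
We will use the following known facts, and only in Section~\ref{sec:beta}.

\begin{lemma}\label{lem:known}
Suppose that $G_\psi\le\Lambda$ on $V_0$.
\begin{enumerate}
\item $\cH^3(\Psi(A))\approx_\Lambda|A|$ for every Borel set $A\subset V_0$ \cite[Lemma 2.1]{CLY3}.
\item $\psi$ is intrinsically differentiable almost everywhere \cite{FSS}.
\item On every bounded open set, $\psi$ is a locally uniform limit of smooth functions $\psi_k$ with $|\partial_{\psi_k}\psi_k|\lesssim_\Lambda1$ \cite{CMPS}.
\end{enumerate}
Furthermore, a function on a set $F\subset V_0$ that satisfies the inequality in \eqref{eq:cone} for a fixed $\lambda$ and all $v,v'\in F$ extends to an intrinsic Lipschitz function on $V_0$ \cite{FSS}, \cite[Theorem 27]{NY1}.
\end{lemma}

\subsection{Symmetries and truncations}\label{sec:trunc}
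Let $\psi$ be locally Lipschitz. For $v=(x,z)$, let
$$\psi_v(t,s)=\psi(x+t,z+s-t\psi(v))-\psi(v),\qquad w_v(t,s)=w(x+t,z+s-t\psi(v)).$$
The change of variables preserves area, and $s=\zeta(v,v')$ at the point $v'$ corresponding to $(t,s)$. By the chain rule, we have the following.
\begin{itemize}
\item The intrinsic gradient of $\psi_v$ is $w_v$.
\item For $\lambda,\ell>0$, that of $(\lambda\ell)^{-1}\psi(\ell x,\lambda\ell^2z)$ is $\lambda^{-1}w(\ell x,\lambda\ell^2z)$.
\item That of $-\psi(-x,z)$ is $w(-x,z)$.
\end{itemize}
In particular, if $b\in\Lip_c(V_0)$ and $b_{H,\ell}(x,z)=H\,b(x/\ell,z/(H\ell))$, then
\begin{equation}\label{eq:bump}
\|\partial_{b_{H,\ell}}b_{H,\ell}\|_p^p=H^{p+1}\ell^{2-p}\|\partial_bb\|_p^p.
\end{equation}

Multiplying $\psi$ by a cutoff function does not preserve bounds on $w$, so we localize by truncation. If $0\le b\in\Lip_c(V_0)$, let
$$\psi^b=\max\{-b,\min\{\psi,b\}\}\in\Lip_c(V_0).$$
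Two Lipschitz functions have the same derivatives almost everywhere on the set where they agree. Hence the intrinsic gradient of $\psi^b$ equals $w$ almost everywhere on $\{|\psi|<b\}$, and equals $\partial_bb$ or $\partial_{-b}(-b)$ almost everywhere else. In particular, suppose that a bounded function is, on an open set, a limit of smooth functions whose intrinsic gradients are bounded in $L_p$. Then near each point of that set it agrees with an element of $\cW^p$.

Finally, fix a smooth $\varphi\ge0$ supported in $[-1,1]$ with integral $1$, and let $\varphi_\omega(s)=\omega^{-1}\varphi(s/\omega)$. If $m(t)=\int\psi_v(t,s)\varphi_\omega(s)\ud s$, then integration by parts gives, for almost every $t$,
\begin{equation}\label{eq:mean}
m'(t)=\int w_v(t,s)\varphi_\omega(s)\ud s-\frac12\int\big(\psi_v(t,s)^2-m(t)^2\big)\varphi_\omega'(s)\ud s.
\end{equation}

\section{Initial reductions}\label{sec:initial}

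In this section, we show that Theorem~\ref{thm:cones} follows from the Morrey inequality below.

\begin{prop}\label{prop:morrey}
Let $2<p<\infty$, let $\psi\in\Lip_c(V_0)$, and let $E=\|w\|_p^p$. For all $v,v'\in V_0$,
$$|\psi(v')-\psi(v)|\lesssim_p E^{\frac1{p+1}}|x'-x|^{\frac{p-2}{p+1}}+E^{\frac1{2p-1}}|\zeta(v,v')|^{\frac{p-2}{2p-1}}.$$
\end{prop}

We first localize it. For $\lambda>0$, let
$$\rho_\lambda(v,v')=\max\Big\{|x'-x|,\ \lambda^{-1}|\psi(v')-\psi(v)|,\ \sqrt{\lambda^{-1}|\zeta(v,v')|}\Big\}.$$
By \eqref{eq:cocycle}, $\rho_\lambda$ is symmetric and satisfies the triangle inequality up to universal multiplicative constants. The ball $B_\lambda(v,\ell)=\{v':\rho_\lambda(v,v')<\ell\}$ lies in a parallelogram, so
\begin{equation}\label{eq:area}
|B_\lambda(v,\ell)|\le4\lambda\ell^3.
\end{equation}

\begin{lemma}\label{lem:local}
For every $2<q<\infty$ there is a $\theta\in(0,\frac12)$ with the following property. Let $\psi\in\Lip_c(V_0)$, $v\in V_0$, and $\lambda>0$. If
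\begin{equation}\label{eq:good}
\int_{B_\lambda(v,\ell)\cap\{|w|>\lambda\}}|w|^q\le\lambda^{q+1}\ell^3\qquad\text{for all }\ell>0,
\end{equation}
then $G_\psi(v)\le\lambda/\theta$.
\end{lemma}

\begin{proof}
Fix a smooth $b\from V_0\to[0,1]$ that is supported in $(-1,1)^2$ and equals $1$ on $[-\frac12,\frac12]^2$. Given $\ell>0$, let $\phi(t,s)=(\lambda\ell)^{-1}\psi_v(\ell t,\lambda\ell^2s)$, so that $\phi(0,0)=0$. The set $\{|\phi|<b\}$ corresponds to a subset of $B_\lambda(v,\ell)$. By \eqref{eq:area} and \eqref{eq:good},
$$\int_{\{|\phi|<b\}}|\partial_\phi\phi|^q\le\lambda^{-q-1}\ell^{-3}\int_{B_\lambda(v,\ell)}|w|^q\le5.$$
Thus the intrinsic gradient of $\phi^b$ has $L_q$ norm $\lesssim_q1$. By Proposition~\ref{prop:morrey}, there is a $\theta=\theta(q)<\frac12$ such that $|\phi^b|<1$ on $[-\theta,\theta]^2$. Since $b=1$ there, $|\phi|<1$ there too. That is,
$$|\psi(v')-\psi(v)|<\lambda\ell\quad\text{whenever}\quad|x'-x|\le\theta\ell\text{ and }|\zeta(v,v')|\le\theta\lambda\ell^2.$$
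For $v'\ne v$, take $\ell=\theta^{-1}|x'-x|+\sqrt{(\theta\lambda)^{-1}|\zeta(v,v')|}$. This gives \eqref{eq:cone} with $\lambda/\theta$ in place of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The sublevel sets of $G_\psi$ are closed, so $G_\psi$ is measurable. Taking $v'=(x+t,z-t\psi(v))$ in \eqref{eq:cone} and letting $t\to0$ shows that $|w|\le G_\psi$ almost everywhere.

If $p=\infty$, then \eqref{eq:good} holds at every point for every $\lambda>\|w\|_\infty$, and we apply Lemma~\ref{lem:local} with $q=3$. If $2<p<\infty$, let $q=\frac{p+2}2$. Each point $v$ with $G_\psi(v)>\lambda/\theta$ is the center of a ball $B_\lambda(v,\ell)$ that violates \eqref{eq:good}, and the radii of these balls are bounded. By the Vitali covering lemma for quasimetrics, there is a disjoint subfamily $B_\lambda(v_i,\ell_i)$ whose dilates by a universal factor cover all the centers. By \eqref{eq:area},
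$$|\{G_\psi>\lambda/\theta\}|\lesssim\sum_i\lambda\ell_i^3\le\lambda^{-q}\int_{\{|w|>\lambda\}}|w|^q.$$
We multiply by $\lambda^{p-1}$ and integrate in $\lambda$. Since $q<p$, this gives \eqref{eq:main}.

Now let $1\le p\le2$, and let $b$ be as in the proof of Lemma~\ref{lem:local}. Let $\psi_0=0$ and $c_k=\sum_{j\le k}\frac1j$. Suppose that $\psi_{k-1}=c_{k-1}$ on a neighborhood of the origin, and define
$$\psi_k(x,z)=\psi_{k-1}(x,z)+b_{1/k,\ell_k}(x,z+c_{k-1}x).$$
Here $\ell_k\in(0,1)$ is so small that the last term is supported in that neighborhood and in the disc of radius $\frac1k$. Then $\psi_k=c_k$ near the origin. By \eqref{eq:bump} and the symmetries in Section~\ref{sec:trunc},
\begin{equation}\label{eq:example}
\|\partial_{\psi_k}\psi_k\|_p^p=\|\partial_bb\|_p^p\sum_{j\le k}j^{-p-1}\ell_j^{2-p}\lesssim1.
\end{equation}
The $\psi_k$ vanish outside the unit disc and $\psi_k(0)=c_k\to\infty$. Hence $G_{\psi_k}\to\infty$ at every point outside that disc, and $\|G_{\psi_k}\|_p\to\infty$.
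\end{proof}

\section{Traces on vertical lines}\label{sec:trace}

In this section, we prove Theorem~\ref{thm:trace}. Implicit constants depend only on $p$. By the symmetry $\psi\mapsto-\psi(-x,z)$, the estimate \eqref{eq:trace-full} follows from \eqref{eq:trace-half} applied to $f$ and to $-f$. It thus suffices to prove \eqref{eq:trace-half}.

\subsection{The trace inequality}
The lower bound rests on the following comparison.

\begin{lemma}\label{lem:slide}
Let $\psi\in\Lip_c(V_0^+)$ and $f=\psi(0,\cdot)$. For all $h,T>0$,
$$\int_\R\Big(f(z+h)-f(z)-\frac{3h}T\Big)_+\ud z\le2\int_0^T\!\!\int_\R\Big(|w(x,z)|-\frac{3h}{4T^{3/2}x^{1/2}}\Big)_+\ud z\ud x.$$
\end{lemma}

\begin{proof}
For $0\le x\le T$, let $g(x)=h\big(1-3(x/T)+2(x/T)^{3/2}\big)$. Then
$$g(0)=h,\quad g'(0)=-\frac{3h}T,\quad g(T)=g'(T)=0,\quad g'\le0,\quad g''=\frac{3h}{2T^{3/2}x^{1/2}}.$$
Let $\tilde\psi(x,z)=\psi(x,z+g(x))+g'(x)$ and $\tilde w(x,z)=w(x,z+g(x))$. By the chain rule, $\partial_{\tilde\psi}\tilde\psi=\tilde w+g''$.

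The function $D=\tilde\psi-\psi$ is continuous on $[0,T]\times\R$ and locally Lipschitz for $x>0$. Its positive part has compact support because $g'\le0$. Almost everywhere,
$$\frac{\partial D_+}{\partial x}-\frac{\partial}{\partial z}\Big(\frac{\tilde\psi+\psi}2D_+\Big)=\mathbf{1}_{\{D>0\}}\,(\tilde w-w+g'').$$
Since $D(T,\cdot)=0$, integration over $[0,T]\times\R$ gives
$$\int_\R D_+(0,z)\ud z\le\int_0^T\!\!\int_\R(|w|+|\tilde w|-g'')_+\le2\int_0^T\!\!\int_\R\Big(|w|-\frac{g''}2\Big)_+.$$
This is the desired inequality.
\end{proof}

We multiply the inequality in Lemma~\ref{lem:slide} by $h^{p-2}T^{1-2p}$ and integrate over $h,T>0$. On the left, the substitution $\sigma=3h/T$ shows that for any $a\in\R$,
$$\int_0^\infty\Big(a-\frac{3h}T\Big)_+T^{1-2p}\ud T=(3h)^{2-2p}\int_0^\infty(a-\sigma)_+\sigma^{2p-3}\ud\sigma\approx h^{2-2p}a_+^{2p-1}.$$
The left side therefore becomes a positive multiple of $[f]_p^+$. On the right, we use $\int_0^\infty(|w|-\kappa h)_+h^{p-2}\ud h\approx|w|^p\kappa^{1-p}$ with $\kappa=\frac34T^{-3/2}x^{-1/2}$. The right side becomes a multiple of
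$$\int_{V_0^+}|w|^p\,x^{\frac{p-1}2}\int_x^\infty T^{-\frac{p+1}2}\ud T\ud z\ud x\approx\int_{V_0^+}|w|^p.$$
Each of these integrals converges because $p>1$. Thus $[f]_p^+\lesssim\int_{V_0^+}|w|^p$.

\subsection{Extensions}
We first approximate $f$ by functions whose derivatives are bounded above.

\begin{lemma}\label{lem:approx}
Let $f\in\Lip_c(\R)$. There are functions $f_\lambda\in\Lip_c(\R)$, $\lambda>0$, such that $f_\lambda'\le2\lambda$, such that $f_\lambda=f$ when $\lambda\ge\Lip(f)$, and such that
$$\sum_{\lambda\in2^{\mathbb{Z}}}\lambda^{p-1}\|f-f_\lambda\|_p^p\lesssim[f]_p^+.$$
\end{lemma}

\begin{proof}
Define
$$a_r(z)=\frac1r\int_0^r(f(z+h)-f(z))_+\ud h,\qquad\tilde a_r(z)=\frac1r\int_0^r(f(z)-f(z-h))_+\ud h.$$
Let $M_\lambda=\sup_{r>0}(a_r-\lambda r)_+$ and $\tilde M_\lambda=\sup_{r>0}(\tilde a_r-\lambda r)_+$. These functions belong to $\Lip_c(\R)$, and they vanish when $\lambda\ge\Lip(f)$. For $t>0$, averaging over the points between $z-t$ and $z$ gives
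$$f(z)-f(z-t)\le\tilde a_t(z)+a_t(z-t)\le\tilde M_\lambda(z)+M_\lambda(z-t)+2\lambda t.$$
Let $f_\lambda(z)=\inf_{t\ge0}\big[(f+M_\lambda)(z-t)+2\lambda t\big]$. Then $f_\lambda$ is Lipschitz, $f_\lambda'\le2\lambda$, and
$$f-\tilde M_\lambda\le f_\lambda\le f+M_\lambda.$$
In particular, $f_\lambda$ has compact support, and $f_\lambda=f$ when $\lambda\ge\Lip(f)$.

Since $a_s\le2a_r$ for $\frac r2\le s\le r$, we have $M_\lambda^p\le\sum_{r\in2^{\mathbb{Z}}}(2a_r)^p\mathbf{1}_{\{\lambda<4a_r/r\}}$. We sum over $\lambda$ and apply Jensen's inequality to obtain
$$\sum_{\lambda\in2^{\mathbb{Z}}}\lambda^{p-1}M_\lambda(z)^p\lesssim\sum_{r\in2^{\mathbb{Z}}}r^{1-p}a_r(z)^{2p-1}\lesssim\int_0^\infty\frac{(f(z+h)-f(z))_+^{2p-1}}{h^p}\ud h.$$
The integral of the right side over $z$ is $[f]_p^+$. The same argument applies to $\tilde M_\lambda$.
\end{proof}

We may suppose that $f\ne0$, so that $[f]_p^+>0$. Let $T_1\in2^{\mathbb{Z}}$ be so large that $T_1^{1-p}\|f\|_p^p\le[f]_p^+$. For $T\in2^{\mathbb{Z}}$, let $u(T,\cdot)=f_{1/(8T)}$ if $T<T_1$ and $u(T,\cdot)=0$ if $T\ge T_1$. Extend $u(x,\cdot)$ linearly in $x$ on each interval $[T,2T]$. Then $u(x,\cdot)=f$ for small $x$, so $u$ extends to an element of $\Lip_c(V_0^+)$. Writing $\xi$ for its second variable, we have $xu_\xi\le\frac12$. By Lemma~\ref{lem:approx},
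$$\int_{V_0^+}|u_x|^p=\sum_{T\in2^{\mathbb{Z}}}T^{1-p}\|u(2T,\cdot)-u(T,\cdot)\|_p^p\lesssim[f]_p^+.$$

Since $1-xu_\xi\ge\frac12$, the map $(x,\xi)\mapsto(x,\xi-xu(x,\xi))$ is a bilipschitz homeomorphism of $V_0^+$. We can thus define $\psi\in\Lip_c(V_0^+)$ by
$$\psi(x,\xi-xu(x,\xi))=u(x,\xi).$$
Then $\psi(0,\cdot)=f$. Differentiating in $\xi$ and in $x$ gives
$$\psi_z=\frac{u_\xi}{1-xu_\xi},\qquad\psi_x-\psi\psi_z=(1+x\psi_z)u_x=\frac{u_x}{1-xu_\xi}.$$
Therefore
$$\int_{V_0^+}|\partial_\psi\psi|^p=\int_{V_0^+}|u_x|^p(1-xu_\xi)^{1-p}\ud\xi\ud x\le2^{p-1}\int_{V_0^+}|u_x|^p\lesssim[f]_p^+.$$
This completes the proof of Theorem~\ref{thm:trace}.\qed

\section{Proof of Proposition~\ref{prop:morrey}}\label{sec:morrey}

Recall that $p>2$ and $E=\|w\|_p^p$. By Theorem~\ref{thm:trace}, $[\psi(x,\cdot)]_p\lesssim E$ for every $x$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} states that if $f$ is continuous, $q\ge 1$, and $p>2$, then
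$$|f(z')-f(z)|^q\lesssim_{p,q}|z'-z|^{p-2}\iint\frac{|f(s)-f(s')|^q}{|s-s'|^p}\ud s\ud s'.$$
With $q=2p-1$, this gives
\begin{equation}\label{eq:vert-holder}
|\psi(x,z')-\psi(x,z)|\lesssim E^{\frac1{2p-1}}|z'-z|^{\frac{p-2}{2p-1}}.
\end{equation}
If $E=0$, then $\psi=0$, so suppose that $E>0$.

Fix $v$ and $\ell>0$. Define $H$ by $H^{p+1}\ell^{2-p}=E$, let $\omega=H\ell$, and let $m$ be as in \eqref{eq:mean}. By \eqref{eq:vert-holder}, $|\psi_v(t,s)-m(t)|\lesssim H$ for all $t$ and all $|s|\le\omega$. In particular, $|m(0)|\lesssim H$. By \eqref{eq:mean},
$$|m'(t)|\lesssim\int|w_v(t,s)|\varphi_\omega(s)\ud s+\frac{H(|m(t)|+H)}\omega.$$
Here $H/\omega=1/\ell$, and by H\"older's inequality,
$$\int_{-\ell}^\ell\int|w_v|\varphi_\omega\ud s\ud t\lesssim\omega^{-1}(\ell\omega)^{1-\frac1p}E^{\frac1p}=H.$$
Gr\"onwall's inequality now gives $|m|\lesssim H$ on $[-\ell,\ell]$. Hence
$$|\psi_v(\pm\ell,0)|\lesssim H=E^{\frac1{p+1}}\ell^{\frac{p-2}{p+1}}.$$
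Since $\psi(v')-\psi(v)=\psi_v(x'-x,\zeta(v,v'))$, this bound and \eqref{eq:vert-holder} prove the proposition. The proof of Theorem~\ref{thm:cones} is now complete.\qed

\section{Vertical oscillation}\label{sec:vertical}

In this section, we prove Theorem~\ref{thm:vertical}. Implicit constants depend only on $p$, and $p'=\frac p{p-1}\le2$. Let
$$S(h)=\|\delta_h\psi\|_{2p}^{2p},\qquad N=\int_0^\infty S(h)h^{-p-1}\ud h,\qquad Q_h=|\delta_h\psi|^{2p-2}.$$
Since $\psi\in\Lip_c$, we have $S(h)=O(\min\{h^{2p},1\})$, so $N$ is finite. We must show that $N\lesssim\|w\|_p^p$.

\begin{lemma}\label{lem:khm}
For $h>0$, we have $\displaystyle S'(h)=-\frac{p(2p-1)}{p-1}\int_{V_0}w\,\delta_{-h}Q_h$.
\end{lemma}

\begin{proof}
Let $D=\delta_h\psi$ and $\Phi=|D|^{2p-2}D$, and let $D_h=\psi_z(x,z+h)$ be the derivative of $D$ in $h$. Then $\psi_z=D_h-D_z$ and
$$D_x-\psi D_z-DD_h=\delta_hw.$$
Multiplying by $(2p-1)Q_h$ gives
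$$\Phi_x-\psi\Phi_z-(2p-1)\Phi D_h=(2p-1)Q_h\,\delta_hw.$$
We integrate over $V_0$. The terms $\Phi_x$ and $\Phi D_z$ are derivatives of compactly supported functions, so $\int\Phi_x=0$ and $-\int\psi\Phi_z=\int(D_h-D_z)\Phi=\int\Phi D_h$. Thus
$$-(2p-2)\int\Phi D_h=(2p-1)\int w\,\delta_{-h}Q_h.$$
Finally, $S'(h)=2p\int\Phi D_h$.
\end{proof}

The integral
$$B=\int_0^\infty\delta_{-h}Q_h\,\frac{\mathrm{d}h}{h^p}$$
converges absolutely in $L_{p'}(V_0)$, because $\|Q_h\|_{p'}=S(h)^{1/p'}$.

\begin{lemma}\label{lem:orth}
We have $\|B\|_{p'}^{p'}\lesssim N$.
\end{lemma}

\begin{proof}
Let $\mu(h)=\sup_{|k|\le h}\|\delta_k\psi\|_{2p}$ and $A(h)=\mu(h)/\sqrt h$. For $0\le k\le h$, we average the inequality $\|\delta_k\psi\|_{2p}\le\|\delta_s\psi\|_{2p}+\|\delta_{k-s}\psi\|_{2p}$ over $s\in[0,h]$. This shows that $\mu(h)^{2p}\lesssim\frac1h\int_0^hS$. Since $\mu$ is nondecreasing, it follows that
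\begin{equation}\label{eq:A}
\sum_{r\in2^{\mathbb{Z}}}A(r)^{2p}\lesssim\int_0^\infty A(h)^{2p}\,\frac{\mathrm{d}h}h\lesssim N.
\end{equation}

For $r\in2^{\mathbb{Z}}$, let $\Delta_r$ be the Littlewood--Paley projection in the variable $z$ to frequencies of size about $1/r$. It is convolution with $r^{-1}K(\cdot/r)$, where $K$ is a Schwartz function of mean zero. Since $1<p'\le2$, the Littlewood--Paley inequality gives
$$\|B\|_{p'}^{p'}\lesssim\sum_{r\in2^{\mathbb{Z}}}\|\Delta_rB\|_{p'}^{p'}.$$

If $h\le r$, the smoothness of $K$ implies
$$\|\Delta_r\delta_{-h}Q_h\|_{p'}\lesssim\frac hr\|Q_h\|_{p'}\le\frac hr\,\mu(h)^{2p-2}.$$
If $h>r$, we use the cancellation of $K$. By the mean value theorem and H\"older's inequality,
$$\|\delta_kQ_h\|_{p'}\lesssim\mu(h)^{2p-3}\|\delta_k\delta_h\psi\|_{2p}\lesssim\mu(h)^{2p-3}\Big(1+\frac{|k|}r\Big)\mu(r).$$
Thus $\|\Delta_r\delta_{-h}Q_h\|_{p'}\lesssim\mu(h)^{2p-3}\mu(r)$. Together, these bounds give
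\begin{align*}
\|\Delta_rB\|_{p'}&\lesssim\int_0^r\frac hrA(h)^{2p-2}\,\frac{\mathrm{d}h}h+\int_r^\infty\sqrt{\frac rh}\,A(h)^{2p-3}A(r)\,\frac{\mathrm{d}h}h\\
&\lesssim A(r)^{2p-2}+\int_0^\infty\min\Big\{\frac hr,\frac rh\Big\}^{1/2}A(h)^{2p-2}\,\frac{\mathrm{d}h}h.
\end{align*}
Since $(2p-2)p'=2p$, the lemma follows from Jensen's inequality and \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
We integrate by parts and apply Lemmas~\ref{lem:khm} and~\ref{lem:orth}:
$$N=\frac1p\int_0^\infty S'(h)\,\frac{\mathrm{d}h}{h^p}=-\frac{2p-1}{p-1}\int_{V_0}wB\lesssim\|w\|_p\,N^{1/p'}.$$
Since $N<\infty$, this proves \eqref{eq:vertical}.

For sharpness, fix a nonzero $b\in\Lip_c(V_0)$. For $k=1,\dots,n$, choose $H_k$ and $\ell_k$ with $H_k\ell_k=2^k$ and $H_k^{p+1}\ell_k^{2-p}=1$. Let $\psi$ be a sum of translates of the functions $b_{H_k,\ell_k}$ with supports in disjoint vertical strips. By \eqref{eq:bump}, $\|w\|_p^{1/2}\approx n^{1/(2p)}$. The $k$th term alone gives $\|\delta_h\psi\|_{2p}\gtrsim\sqrt h$ for $h\in[2^k,2^{k+1}]$. The $L_s(\frac{\mathrm{d}h}h)$ norm is therefore $\gtrsim n^{1/s}$.
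\end{proof}

\section{$\beta$--numbers}\label{sec:beta}

In this section, we prove Theorem~\ref{thm:beta} and Corollary~\ref{cor:sobolev}. For continuous $\psi$, let
$$P(v,r)=\{v':|x'-x|\le r,\ |\zeta(v,v')|\le r^2\}.$$
This is a parallelogram of area $4r^3$. Define
$$\gamma_1(v,r)=\frac1r\inf_l\avg_{P(v,r)}|\psi-l|,\qquad\gamma_\infty(v,r)=\frac1r\inf_l\sup_{P(v,r)}|\psi-l|,$$
where $l$ ranges over affine functions of $x$. The intrinsic graph of such an $l$ is a vertical plane. By \eqref{eq:difference}, $\Gamma_\psi\cap B(\Psi(v),r)\subset\Psi(P(v,r))$, so
\begin{equation}\label{eq:beta-gamma}
\beta_{\infty,\Gamma_\psi}(\Psi(v),r)\le\gamma_\infty(v,r).
\end{equation}
If $G_\psi\le\Lambda$, then by \eqref{eq:cocycle} there is a $C_0=C_0(\Lambda)\ge2$ such that
\begin{equation}\label{eq:engulf}
v'\in P(v,r)\quad\Longrightarrow\quad P(v',r)\subset P(v,C_0r)\text{ and }P(v,r)\subset P(v',C_0r).
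\end{equation}
In particular, $|\{v:v'\in P(v,r)\}|\lesssim_\Lambda r^3$, which we will use each time we apply Fubini's theorem.

We will prove the following form of Dorronsoro's inequality.

\begin{prop}\label{prop:dorronsoro}
If $\psi\in\Lip_c(V_0)$ and $\|w\|_\infty\le\Lambda$, then
$$\int_{V_0}\int_0^\infty\gamma_\infty(v,r)^4\,\frac{\mathrm{d}r}r\ud v\lesssim_\Lambda\int_{V_0}|w|^2.$$
\end{prop}

By Theorem~\ref{thm:cones}, $G_\psi\lesssim\Lambda$. Implicit constants below depend on $\Lambda$. The proposition is a consequence of the next two lemmas.

\begin{lemma}\label{lem:gamma1}
We have $\int_{V_0}\int_0^\infty\gamma_1(v,r)^4\frac{\mathrm{d}r}r\ud v\lesssim\|w\|_2^2$.
\end{lemma}

\begin{proof}
Let $m$ be as in \eqref{eq:mean} with $\omega=r^2$, and let
$$O(v,r)=\frac1r\avg_{|t|\le r,\,|s|\le r^2}|\psi_v(t,s)-m(t)|.$$
By Jensen's inequality and Fubini's theorem,
$$\int_{V_0}O(v,r)^4\ud v\lesssim r^{-6}\int_0^{2r^2}\|\delta_h\psi\|_4^4\ud h.$$
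Theorem~\ref{thm:vertical} with $p=2$ then gives $\iint O^4\,\frac{\mathrm{d}r}r\ud v\lesssim\|w\|_2^2$.

It remains to approximate $m$ by an affine function. Write \eqref{eq:mean} as $m'=W+e$, where $W(t)=\int w_v\varphi_{r^2}\ud s$. Since $|\psi_v|\lesssim r$ for $|t|\le r$ and $|s|\le r^2$, we have $\int_{-r}^r|e|\lesssim rO(v,r)$. Let $l(t)=m(-r)+(t+r)\avg_{[-r,r]}W$. For $\tau\in[-1,1]$,
$$|m(\tau r)-l(\tau r)|\lesssim rO(v,r)+r|T_r^\tau w(v)|,$$
where $T_r^\tau$ is the integral operator with kernel
$$K_r(v,u)=\frac1r\,a_\tau\Big(\frac{x(u)-x(v)}r\Big)\varphi_{r^2}(\zeta(v,u)),\qquad a_\tau=\mathbf{1}_{[-1,\tau]}-\frac{1+\tau}2\mathbf{1}_{[-1,1]}.$$
Hence $\gamma_1(v,r)\lesssim O(v,r)+\int_{-1}^1|T_r^\tau w(v)|\ud\tau$. Since $|T_r^\tau w|\lesssim1$, it suffices to prove that, uniformly in $\tau$,
\begin{equation}\label{eq:square}
\int_0^\infty\|T_r^\tau w\|_2^2\,\frac{\mathrm{d}r}r\lesssim\|w\|_2^2.
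\end{equation}

For $\rho\le r$, the operator $T_r^\tau(T_\rho^\tau)^*$ has kernel $J(v,v')=\int K_r(v,u)K_\rho(v',u)\ud u$. This kernel is $O(r^{-3})$, and it vanishes unless $v'\in P(v,Cr)$ for some $C=C(\Lambda)$. The function $K_\rho(v',\cdot)$ has mean zero and is supported in $P(v',\rho)$. On that set, $|\zeta(v,u)-\zeta(v,v')|\lesssim r\rho$ by \eqref{eq:cocycle}. Thus $|J(v,v')|\lesssim r^{-3}\rho/r$ unless $x'-x$ is within $\rho$ of one of $-r$, $\tau r$, and $r$. It follows that
$$\int|J(v,v')|\ud v'\lesssim\frac\rho r,\qquad\int|J(v,v')|\ud v\lesssim1.$$
By Schur's test, $\|T_r^\tau(T_\rho^\tau)^*\|\lesssim\sqrt{\rho/r}$. A second application of Schur's test, in the variables $r$ and $\rho$, gives \eqref{eq:square}.
\end{proof}

The next lemma is a chaining argument that uses only the fact that $4$ is larger than the dimension $3$. It could also be combined with the parametric estimate in \cite{CLY3} to give Theorem~\ref{thm:beta}.

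\begin{lemma}\label{lem:chain}
For all $v\in V_0$ and $r>0$,
$$\gamma_\infty(v,r)^4\lesssim\gamma_1(v,C_0r)^4+\sum_{j\ge0}2^{-j/2}\avg_{P(v,C_0r)}\gamma_1(\cdot,2^{-j}C_0r)^4.$$
\end{lemma}

\begin{proof}
Let $l$ attain the infimum in $\gamma_1(v,C_0r)$, and let $u\in P(v,r)$. Let $r_j=2^{-j}r$, and let $l_j$ attain the infimum in $\gamma_1(u,r_j)$. On any of these parallelograms, the supremum of the absolute value of an affine function of $x$ is comparable to its average. Hence $l_j(u)\to\psi(u)$, and
$$|l(u)-l_0(u)|\lesssim r\gamma_1(v,C_0r),\qquad|l_j(u)-l_{j+1}(u)|\lesssim r_j\gamma_1(u,r_j).$$
Summing and applying H\"older's inequality, we get
$$\frac{|\psi(u)-l(u)|^4}{r^4}\lesssim\gamma_1(v,C_0r)^4+\sum_{j\ge0}2^{-7j/2}\gamma_1(u,r_j)^4.$$
By \eqref{eq:engulf}, $\gamma_1(u,r_j)\lesssim\gamma_1(u',C_0r_j)$ for all $u'\in P(u,r_j)$, and $P(u,r_j)\subset P(v,C_0r)$. Therefore
$$\gamma_1(u,r_j)^4\lesssim2^{3j}\avg_{P(v,C_0r)}\gamma_1(\cdot,C_0r_j)^4.$$
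The right side does not depend on $u$, so the lemma follows.
\end{proof}

Integrating Lemma~\ref{lem:chain} with respect to $\frac{\mathrm{d}r}r\ud v$ and applying Lemma~\ref{lem:gamma1} proves Proposition~\ref{prop:dorronsoro}.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Let $G_\psi\le\Lambda$. After a left translation and a dilation, we may suppose that $a_0$ is the identity and $R=1$. Let $U$ be a square, of size depending only on $\Lambda$, whose interior contains $P(v,3)$ for all $v\in P(0,1)$. Choose a smooth, compactly supported $b\ge0$, also depending only on $\Lambda$, such that $b>|\psi|+1$ on $U$.

We apply Lemma~\ref{lem:known}(3) on a neighborhood of the support of $b$ and truncate by $b$. This gives functions $\psi_k\in\Lip_c(V_0)$ that converge to $\psi$ uniformly on $U$, and whose intrinsic gradients are $\lesssim_\Lambda1$ in both $L_\infty$ and $L_2$. For $v\in P(0,1)$ and $r\le1$, we have $\gamma_{\infty,\psi}(v,r)\le2\liminf_k\gamma_{\infty,\psi_k}(v,2r)$. By Proposition~\ref{prop:dorronsoro} and Fatou's lemma,
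\begin{equation}\label{eq:param-sgl}
\int_{P(0,1)}\int_0^1\gamma_{\infty,\psi}(v,r)^4\,\frac{\mathrm{d}r}r\ud v\lesssim_\Lambda1.
\end{equation}
By \eqref{eq:beta-gamma} and Lemma~\ref{lem:known}(1), this implies \eqref{eq:sgl} for $q=\infty$. Lemma~\ref{lem:known}(1) also shows that $\beta_{q,\Gamma}\lesssim\beta_{\infty,\Gamma}$ for every $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
Let $p>2$, and let $\psi_k\to\psi$ be as in the definition of $\cW^p$. The sequence is bounded at some point. By Proposition~\ref{prop:morrey}, it is therefore bounded and uniformly H\"older continuous on each compact set, so it converges locally uniformly to a locally H\"older representative of $\psi$. Then $G_\psi\le\liminf_kG_{\psi_k}$, and $G_\psi\in L_p$ by Theorem~\ref{thm:cones} and Fatou's lemma.

It is now enough to consider almost every point of a nonempty set $F=\{G_\psi\le\lambda\}$. Let $\phi$ be an intrinsic Lipschitz extension of $\psi|_F$. We define the parallelograms $P(v,r)$ using $\phi$; when $v\in F$, they agree with those defined using $\psi$. Let
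$$\sigma(u)=\inf\{s:u\in P(v,s)\text{ for some }v\in F\},\qquad\Sigma(v,r)=\sup_{P(v,r)}\sigma.$$
Both $\psi$ and $\phi$ satisfy a uniform cone condition at the points of $F$, so $|\psi-\phi|\lesssim\sigma$.

By \eqref{eq:engulf}, there is a $c\in(0,1)$ such that $\sigma\ge c\sigma(u)$ on $P(u,c\sigma(u))$. If $v\in F$ and $u\in P(v,r)$, then $\sigma(u)\le r$. Hence
$$\Sigma(v,r)^4\lesssim\int_{P(v,C_0r)}\sigma\qquad\text{for }v\in F.$$
Let $A\subset F$ be bounded and measurable, and let $A'$ be a bounded open set containing $P(v,C_0)$ for all $v\in A$. By Fubini's theorem,
$$\int_A\int_0^1\frac{\Sigma(v,r)^4}{r^4}\,\frac{\mathrm{d}r}r\ud v\lesssim\int_{A'\cap\{\sigma>0\}}\sigma(u)\int_{\sigma(u)/C_0}^\infty\frac{\mathrm{d}r}{r^2}\ud u\lesssim|A'|<\infty.$$
Thus the inner integral on the left is finite for almost every $v\in F$. Since $\Sigma$ is monotone in $r$, we have $\Sigma(v,r)=o(r)$ for such $v$. So $\psi$ is intrinsically differentiable at almost every point of $F$, by Lemma~\ref{lem:known}(2) applied to $\phi$. Furthermore,
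$$\gamma_{\infty,\psi}(v,r)\lesssim\gamma_{\infty,\phi}(v,r)+\frac{\Sigma(v,r)}r,$$
and the bound on $\beta_\infty$ follows from \eqref{eq:beta-gamma} and from \eqref{eq:param-sgl} applied to translates of $\Gamma_\phi$.

Finally, let $p\le2$. The functions in \eqref{eq:example} converge away from the origin to an element of $\cW^p$. For every $k$, this limit is at least $c_k$ on a neighborhood of the origin, so it is not locally bounded.
\end{proof}

\end{document}
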